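\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\br}[1]{[\![#1]\!]}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\AKh}{AKh}
\DeclareMathOperator{\SKh}{SKh}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wri}{wr}

\title{Annular Khovanov homology, turnbacks and covering links}
\author{Claude}
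\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grigsby--Ni and Binns--Dey showed that the top grading of annular Khovanov homology recognizes braids and, in wrapping number two, clasps. We give a bound for any number of turnbacks. If annular Khovanov homology is non-zero in the grading equal to the wrapping number, then its span there in the grading $i-j$ is at least the number of turnback pairs and closed components of the tangle obtained by cutting along a minimal meridional disk. The bound is sharp, and equality forces the turnbacks to pair off. We also construct a spectral sequence from the annular Khovanov homology of a winding number zero knot to the Khovanov homology of its lift to the universal cover. As an application, the support of annular Khovanov homology detects braid closures.
\end{abstract}

\maketitle

\section{Introduction}

Annular Khovanov homology is an invariant of links in the solid torus due to Asaeda--Przytycki--Sikora~\cite{APS}. It carries a homological grading $i$, a quantum grading $j$ and an annular grading $k$, and we write $\AKh(L,k)$ for the summand in annular grading $k$. We would like to know what the top summand says about the position of $L$ in the solid torus. Grigsby--Ni~\cite{GN} and Xie--Zhang~\cite{XZ} showed that it has rank one exactly for braid closures. Binns--Dey took the next step in wrapping number two:

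\begin{proposition}[{\cite[Proposition 8.9]{BD}}]\label{prop:BD}
Let $K$ be an annular knot such that the maximal non-trivial annular grading of $\AKh(K;\C)$ is two. If $\AKh(K,2;\C)$ has rank two then $K$ is a clasp-braid closure.
\end{proposition}

They also asked for a topological description of the links of next to minimal rank in general~\cite[Question 1.2]{BD}. A braid has no turnbacks and a clasp has one pair. Our main goal is to show that the top summand controls the number of turnbacks, however large it is.

Recall that the \emph{wrapping number} $w$ of $L$ is the least number of points in which a meridional disk meets $L$, and that $\AKh(L,k)=0$ for $k>w$. Cutting along a meridional disk gives a tangle in $D^2\times I$. Its components are \emph{through strands}, \emph{cups}, \emph{caps} and \emph{closed components}, and it has as many cups as caps. Set $\ell=i-j$. The \emph{span} of a non-zero graded vector space is the difference between its largest and smallest $\ell$ gradings.

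\begin{theorem}\label{thm:main}
Let $L$ be an annular link of wrapping number $w$, and let $T$ be obtained by cutting along any meridional disk that meets $L$ in $w$ points. Suppose $T$ has $c$ cups and $m$ closed components. Over any field $\F$, either $\AKh(L,w)=0$ or
\[
\spn\AKh(L,w)\geq c+m\qquad\text{and}\qquad \rank\AKh(L,w)\geq 2(c+m).
\]
If the span is exactly $c+m$ then:
\begin{enumerate}
\item Every through strand of $T$ is unknotted.
\item The other components can be partitioned into $c$ subtangles. Each consists of one cup, one cap and possibly some closed components, and has a closure of wrapping number two.
\item If $\F$ does not have characteristic two, then $\rank\AKh(L,w)\geq 2^{c+m}$.
\end{enumerate}
\end{theorem}

The bound on the span and the bound in (3) are attained for all $c\geq 1$ and $m\geq 0$; see Example~\ref{ex:sharp}. When $m=0$ and both are attained over $\C$, the subtangles in (2) close up to clasp-braids; see Corollary~\ref{cor:clasps}.

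The \emph{categorified wrapping conjecture} asserts that $\AKh(L,w)$ is never zero. We do not prove this conjecture, so Theorem~\ref{thm:main} is a dichotomy. The conjecture has been verified for many families by Grigsby--Ni~\cite{GN}, Martin~\cite{Ma} and Daniels--Zhang~\cite{DZ}, while Ren has disproved its analogue for the Kauffman bracket~\cite{Ren}.

Proposition~\ref{prop:BD} is proved using a spectral sequence to Floer homology. Martin showed that the Floer theoretic gradings can stay bounded while the top annular Khovanov grading grows~\cite{Ma}, so in general such spectral sequences kill all of $\AKh(L,w)$. We use instead the deformation of the Khovanov complex due to Batson--Seed~\cite{BS}. In the top grading it has one parameter for each component of $T$, even if $L$ is a knot. We split $T$ into pieces whose deformed homology is supported at a single point of the parameter space, and then apply results from commutative algebra.

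The same deformation can be given monodromy around the annulus. This separates a knot from itself, and leads to our second result. A link whose components have winding number zero has \emph{lifts} to the universal cover $\R\times D^2\subset \R^3$, obtained by choosing one lift of each component.

\begin{theorem}\label{thm:lift}
Let $L$ be an annular link whose components have winding number zero, and let $\widetilde L$ be any lift of $L$. Over a field of characteristic zero there is a spectral sequence from $\AKh(L)$ to $\Kh(\widetilde L)$, which preserves the annular grading and converges in annular grading zero. Moreover there is an integer $\lambda$ such that, for all $\ell$,
\[
\rank\AKh^{\ell}(L,0)\geq\rank\Kh^{\ell+\lambda}(\widetilde L).
\]
\end{theorem}

The lift is unrelated to the link type of $L$ in $S^3$. Indeed every knot is the lift of an annular knot that is unknotted in $S^3$; see Example~\ref{ex:lift}. As an application we obtain a braid detection result with no hypothesis on the rank or the wrapping number.

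\begin{corollary}\label{cor:braid}
A non-empty annular link $L$ is a braid closure if and only if the maximal non-trivial annular grading of $\AKh(L;\C)$ is supported in a single $\ell$ grading.
\end{corollary}

It is natural to ask whether the exponential bound in Theorem~\ref{thm:main} requires the hypothesis on the span.

\begin{question}
In the setting of Theorem~\ref{thm:main}, does a non-zero $\AKh(L,w)$ always have rank at least $2^{c+m}$?
\end{question}

The corresponding statement for arbitrary complexes with finite length homology is false, by work of Iyengar--Walker~\cite{IW}.

The paper is organized as follows. In Section~\ref{sec:background} we review annular and sutured Khovanov homology. In Section~\ref{sec:weights} we set up the deformation for tangles and compute its homology. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}, and Theorem~\ref{thm:lift} and Corollary~\ref{cor:braid} in Section~\ref{sec:lift}.

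\section{Background Material}\label{sec:background}

In this section we fix conventions and collect some elementary facts. Coefficients lie in a field $\F$. Extending scalars does not change any ranks, so we take $\F$ to be algebraically closed.

\subsection{Annular Khovanov homology}

Let $D$ be an oriented diagram in a disk or an annulus in the plane, possibly with endpoints on the boundary. Let $\br D$ be Bar-Natan's complex of resolutions of $D$~\cite[Section 11.2]{BN}. Morphisms are linear combinations of dotted cobordisms. A component with two dots is zero, and a neck is the sum of the two ways of compressing it and dotting one side. After ordering the crossings, the differential is $d=\sum_p d_p$. Here $d_p$ is the saddle from the $0$-resolution to the $1$-resolution at the crossing $p$, multiplied by $-1$ for each $1$-resolved crossing preceding $p$. The homotopy type of $\br D$ is invariant under Reidemeister moves.

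Khovanov's functor assigns $V=\F[x]/(x^2)$ to each circle, with $\deg 1=1$ and $\deg x=-1$. A dot acts as multiplication by $x$. With the usual normalization, a generator $v$ has
\begin{equation}\label{eq:ell}
\ell(v)=-\deg(v)-\wri(D),
\end{equation}
where $\wri$ is the writhe. Thus $d$ raises $\ell$ by one, a dot raises $\ell$ by two, and a change of orientation shifts $\ell$ by a constant.

In the annulus, $k$ is the contribution of the essential circles to $\deg$. Khovanov's functor never increases $k$, so its $k$-preserving part is again a functor on dotted cobordisms~\cite{Ro}. We call it the \emph{annular functor}. It sends a dot on an essential circle to zero. Applying it to $\br D$ and taking homology gives $\AKh(L)$.

\subsection{Sutured Khovanov homology}

A \emph{tangle} is a compact properly embedded $1$-manifold in $D^2\times I$ with endpoints on $D^2\times\partial I$. A \emph{cup} is an arc with both ends on the top, a \emph{cap} has both ends on the bottom, and a \emph{through strand} has one end on each. A \emph{subtangle} is a union of components. A tangle is \emph{balanced} if it has as many cups as caps.

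Suppose $T$ is balanced, with $n$ endpoints on the top, and let $L$ be its annular closure. The \emph{sutured Khovanov homology} of $T$ is
\[
\SKh(T)=\AKh(L,n),
\]
see~\cite{GW,GN}. A resolution of $T$ contributes to this grading only if all of its arcs are through strands. It then contributes one factor of $V$ for each circle, and dots on arcs act by zero. If $T$ is not balanced we set $\SKh(T)=0$. We only use the $\ell$ grading on $\SKh$ up to an overall shift.

\begin{lemma}\label{lem:basic}
Sutured Khovanov homology has the following properties.
\begin{enumerate}
\item If a balanced tangle $T$ is obtained by placing $T_1,\dots,T_s$ side by side, or by stacking balanced tangles $T_1,\dots,T_s$, then $\SKh(T)\cong\bigotimes_a\SKh(T_a)$.
\item If $T$ is a single through strand then $\SKh(T)\neq0$. If its span is zero then $T$ is unknotted.
\item If $T$ is a single closed component then $\SKh(T)=\Kh(T)$ is non-zero and has span at least two.
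\end{enumerate}
\end{lemma}

\begin{proof}
For (1), a resolution of $T$ has no cups or caps if and only if this holds for the resolution of each $T_a$. The complex is therefore a tensor product. It vanishes if some $T_a$ is not balanced.

In (2), $\SKh(T)$ is the reduced Khovanov homology of a knot, which has total Euler characteristic one. The parity of $j$ is constant, so if $\ell$ is constant then so is the parity of $i$. The rank is then one over $\F$, and hence over $\Q$. The knot is trivial by Kronheimer--Mrowka~\cite{KM}.

In (3) the total Euler characteristic is two, so the homology is non-zero. A basepoint makes the Khovanov complex a complex of free graded $V$-modules. After cancelling invertible entries we may assume that $d$ is divisible by $x$. Then $d$ sends a basis element of $\ell$ grading $a$ to $x$ times a combination of basis elements of grading $a-1$. Let $e$ and $e'$ be basis elements of lowest and highest grading. Both $e$ and $xe'$ are cycles, neither is a boundary, and $\ell(xe')\geq\ell(e)+2$.
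\end{proof}

\section{Weighted Diagrams}\label{sec:weights}

In this section we describe the Batson--Seed deformation~\cite{BS} for tangles. The deformed differential of a tangle does not square to zero. This curved point of view, and the obstruction theoretic proof of invariance, follow Gorsky--Hogancamp's treatment of Rouquier complexes~\cite{GH}. We include proofs in the form that we need.

\subsection{The deformed differential}

Let $R$ be a commutative $\F$-algebra. A \emph{weighted diagram} is an oriented tangle diagram $D$ together with an element $y(t)\in R$ for each component $t$.

Fix a checkerboard coloring of $D$. For an edge $e$, let $\epsilon(e)=1$ if the region to the left of $e$ is black, and let $\epsilon(e)=-1$ otherwise. Let $x_e$ be the endomorphism of $\br D$ given by a dot on $e$, and set $X_e=\epsilon(e)x_e$.

At a crossing $p$, let $o,o'$ be the incoming and outgoing edges of the overstrand, and let $u,u'$ be those of the understrand. Then
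\begin{equation}\label{eq:signs}
\epsilon(o')=-\epsilon(o)=-\epsilon(u')=\epsilon(u).
\end{equation}
Let $h_p$ be the saddle from the $1$-resolution to the $0$-resolution at $p$, with the same sign as $d_p$. Write $y_p$ for the weight of the overstrand minus the weight of the understrand. Set
\[
\xi_p=\epsilon(o')h_p,\qquad \xi=\sum_p y_p\,\xi_p,\qquad d_y=d+\xi .
\]
The map $\xi$ has $(i,j)$ degree $(-1,-2)$. In particular $d_y$ is homogeneous of $\ell$ degree one, where $R$ is placed in degree zero.

\begin{lemma}\label{lem:curvature}
We have
\[
d_y^2=\sum_t y(t)\big(X_{\mathrm{end}(t)}-X_{\mathrm{start}(t)}\big),
\]
where $t$ runs over the components which are arcs, and $\mathrm{start}(t)$ and $\mathrm{end}(t)$ are the first and last edges of $t$.
\end{lemma}

\begin{proof}
Signed saddles at distinct crossings anticommute, and $h_p^2=0$. Hence $\xi^2=0$ and $dh_p+h_pd=d_ph_p+h_pd_p$. On either resolution at $p$, the last map is the identity cobordism with a neck joining the two local arcs. The edges $o$ and $o'$ lie on different local arcs, as do $u$ and $u'$. So this map equals both $x_o+x_{o'}$ and $x_u+x_{u'}$. By Equation~\ref{eq:signs},
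\[
d\xi_p+\xi_pd=X_{o'}-X_o=-(X_{u'}-X_u).
\]
Thus each passage of a component $t$ through a crossing contributes to $d_y^2$ the change in $X$ multiplied by $y(t)$. The sum along each component telescopes.
\end{proof}

We will apply the annular functor in situations where it sends the right hand side to zero. For weights in $\F$ we call the resulting homology the \emph{deformed homology}. Since $d$ preserves $j$ and $\xi$ lowers it, filtering by $j$ gives a spectral sequence from the undeformed homology to the deformed homology. Its differentials have $\ell$ degree one and preserve $k$. In each $(\ell,k)$ grading we therefore have
\begin{equation}\label{eq:ss}
\rank H(d)\geq \rank H(d_y).
\end{equation}

\subsection{Invariance}

For the next two lemmas the weights lie in $\F$.

\begin{lemma}\label{lem:change}
Suppose $D'$ is obtained from $D$ by changing a crossing $p$ with $y_p\neq0$. Then there is an isomorphism $(\br D,d_y)\cong(\br{D'},d_y)$ which is a non-zero scalar on each resolution.
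\end{lemma}

\begin{proof}
Order the crossings so that $p$ is last. This is harmless, as the sign changes that compare two orderings affect $d_p$ and $h_p$ in the same way. Let $C_0$ and $C_1$ be the parts of $\br D$ in which $p$ is $0$- and $1$-resolved, and put $\alpha=y_p\epsilon(o')$. The terms of $d_y$ at $p$ are
\[
d_p\colon C_0\to C_1,\qquad \alpha h_p\colon C_1\to C_0.
\]
In $D'$ the two resolutions exchange roles, and both $y_p$ and $\epsilon(o')$ change sign. The terms at $p$ become
\[
\alpha d_p\colon C_0\to C_1,\qquad h_p\colon C_1\to C_0.
\]
All other terms are unchanged. The map which is $1$ on $C_0$ and $\alpha$ on $C_1$ is the required isomorphism.
\end{proof}

\begin{lemma}\label{lem:reid}
A Reidemeister move induces an isomorphism of deformed homology which preserves $\ell$ and $k$.
\end{lemma}

\begin{proof}
Let $E$ and $E'$ be the two diagrams in the disk where the move takes place, and let $f_0\colon\br E\to\br{E'}$ be the usual homotopy equivalence. Ignoring orientations, $E$ is isotopic to a braid, so $\br E$ is invertible under stacking up to homotopy. It follows that the complex $\Hom(\br E,\br{E'})$ is homotopy equivalent to the endomorphism algebra of a crossingless identity braid. In particular it has no homology in negative homological degrees.

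On this complex let $\partial_0$ and $\partial_1$ be the graded commutators with $d$ and $\xi$. By Lemma~\ref{lem:curvature}, $d_y^2$ is the same combination of dots at the endpoints for $E$ as for $E'$. Such dots commute with all cobordisms, so $(\partial_0+\partial_1)^2=0$. Comparing degrees gives $\partial_1^2=0$ and $\partial_0\partial_1+\partial_1\partial_0=0$.

We construct maps $f_r$ of $(i,j)$ degree $(-2r,-2r)$ with $\partial_0f_r+\partial_1f_{r-1}=0$, where $f_{-1}=0$. Given $f_0,\dots,f_r$, we have
\[
\partial_0\partial_1f_r=-\partial_1\partial_0f_r=\partial_1^2f_{r-1}=0.
\]
Since $\partial_1f_r$ has negative homological degree it is a $\partial_0$-boundary, and this provides $f_{r+1}$. The complexes are bounded, so $f=\sum_r f_r$ is a finite sum. It has even homological degree, preserves $\ell$ and commutes with $d_y$.

Extend $f$ by the identity over the rest of the diagram and apply the annular functor. The cone of the resulting chain map has differential $\delta=\delta_0+\delta'$, where $\delta_0$ is the differential of the acyclic cone of $f_0$ and $\delta'$ lowers $i$. Let $h$ be a contraction for $\delta_0$ of homological degree $-1$. Then $\delta h+h\delta=1+N$, where $N$ lowers $i$ and so is nilpotent. A complex with a null-homotopic automorphism is acyclic. Hence $f$ is a quasi-isomorphism.
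\end{proof}

\subsection{Splitting a tangle}

Let $T$ be a balanced tangle. Dots on arcs act by zero on the sutured Khovanov complex, so $d_y^2=0$ there for \emph{every} choice of weights on the components of $T$. The weights need not match up in the closure of $T$. We denote this complex by $C(T,y)$.

\begin{proposition}\label{prop:split}
Suppose the weights lie in $\F$, and let $T_1,\dots,T_s$ be the subtangles obtained by grouping together components of equal weight. Then, up to a shift in $\ell$,
\[
H(C(T,y))\cong\SKh(T_1)\otimes\dots\otimes\SKh(T_s).
\]
\end{proposition}

\begin{proof}
First observe that adding a crossing between adjacent endpoints at the top or bottom of a diagram changes $C(T,y)$ only by a shift. Indeed, one resolution of the new crossing has a cup or a cap and contributes zero, while the other gives back the original diagram.

By Lemma~\ref{lem:change} we may change crossings so that $T_a$ lies entirely over $T_b$ whenever $a<b$. The layers can now be slid sideways past one another. That is, after composing with suitable braids at the top and bottom, the tangle is isotopic relative to its boundary to $T_1,\dots,T_s$ placed side by side. By Lemma~\ref{lem:reid} we may compute with this diagram. All of its crossings have $y_p=0$, so the result follows from Lemma~\ref{lem:basic}(1).
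\end{proof}

\begin{corollary}\label{cor:split}
Suppose the components of $T$ are partitioned into subtangles $T_1,\dots,T_s$ with $\SKh(T_a)\neq0$ for all $a$. Then
\[
\rank\SKh(T)\geq\prod_a\rank\SKh(T_a)\qquad\text{and}\qquad\spn\SKh(T)\geq\sum_a\spn\SKh(T_a).
\]
\end{corollary}

\begin{proof}
Give the subtangles distinct weights, and apply Proposition~\ref{prop:split} and Inequality~\ref{eq:ss}.
\end{proof}

\section{Turnbacks and the Top Annular Grading}\label{sec:main}

The goal of this section is to prove Theorem~\ref{thm:main}. By Corollary~\ref{cor:split} the essential case is the following one.

\begin{definition}
A non-empty tangle $T$ is \emph{primitive} if $\SKh(T)\neq0$, but in every partition of its components into two or more non-empty subtangles some subtangle has vanishing $\SKh$.
\end{definition}

\subsection{Primitive tangles}

We use the following results from commutative algebra. Let $R$ be a regular local ring of dimension $r\geq1$.
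\begin{enumerate}
\item[(a)] A complex $0\to F_s\to\dots\to F_0\to0$ of finitely generated free modules with $s\leq r$ and finite length homology has $H_a=0$ for $a>0$. This is the acyclicity lemma of Peskine--Szpiro~\cite{PS}.
\item[(b)] If $b\leq b'$ and the maximal minors of a $b\times b'$ matrix generate a proper ideal, then this ideal has height at most $b'-b+1$~\cite{EN}.
\item[(c)] If $2$ is invertible in $R$, then the minimal free resolution of a non-zero module of finite length has total rank at least $2^r$. This is a theorem of Walker~\cite{Wa}.
\end{enumerate}
The way in which we apply them is modelled on lower bounds for the cohomology of spaces with almost free torus actions; see~\cite{AP}.

\begin{proposition}\label{prop:primitive}
Let $T$ be a primitive tangle with $r+1\geq2$ components. Then $\spn\SKh(T)\geq r$ and $\rank\SKh(T)\geq 2r$. If the span equals $r$ and $\F$ does not have characteristic two, then $\rank\SKh(T)\geq2^r$.
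\end{proposition}

\begin{proof}
Give the components of $T$ the weights $0,y_1,\dots,y_r$ in $P=\F[y_1,\dots,y_r]$. Graded by $\ell$, $C(T,y)$ is a bounded complex of finitely generated free $P$-modules.

At a non-zero point of $\F^r$ the weights are not all equal. Since $T$ is primitive, Proposition~\ref{prop:split} shows that the specialization of $C(T,y)$ at this point is acyclic. By Nakayama's lemma the localization at the corresponding maximal ideal is acyclic as well. As $\F$ is algebraically closed, the homology of $C(T,y)$ is supported at the origin, and so has finite length.

Let $(R,\mathfrak m)$ be the localization of $P$ at the origin. After cancelling invertible entries, $C(T,y)\otimes_P R$ becomes a free complex whose differential has entries in $\mathfrak m$. Its reduction modulo $\mathfrak m$ has zero differential and computes $\SKh(T)$. Reindexing, we obtain a complex
\[
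0\to F_s\to\dots\to F_1\to F_0\to0
\]
with finite length homology, in which $F_0$ and $F_s$ are non-zero, $s=\spn\SKh(T)$, and the ranks $b_a$ of the $F_a$ sum to $\rank\SKh(T)$. By Nakayama's lemma, $H_0\neq0$.

Suppose $s\leq r$. By (a), the complex is the minimal free resolution of $H_0$. This module has depth zero, so the Auslander--Buchsbaum formula gives $s=r$. Thus $s\geq r$ in all cases, and the last claim follows from (c).

Finally, the cokernel of $F_1\to F_0$ is non-zero of finite length. So $b_1\geq b_0$, and the maximal minors of this map generate an ideal of height $r$. By (b), $b_1\geq r+b_0-1\geq r$. The complex is exact over the fraction field of $R$, so $\sum_a(-1)^ab_a=0$. Hence
\[
\sum_a b_a=2\sum_{a\text{ odd}}b_a\geq 2r.\qedhere
\]
\end{proof}

\subsection{The general case}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\AKh(L,w)=\SKh(T)$. Suppose that this is non-zero, and that $T$ is non-empty. Among the partitions of the components of $T$ into non-empty subtangles with non-zero $\SKh$, choose one, $T_1,\dots,T_s$, with as many parts as possible. Each $T_a$ is then primitive, and in particular balanced. Say it has $c_a$ cups, $m_a$ closed components and $t_a$ through strands. There are three cases.

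\begin{itemize}
\item $T_a$ is a single through strand. Then $c_a+m_a=0$.
\item $T_a$ is a single closed component. Then $c_a+m_a=1$, while the span and rank of $\SKh(T_a)$ are at least two by Lemma~\ref{lem:basic}(3).
\item $T_a$ has at least two components. Then $c_a\geq1$, since otherwise each of its components would have non-zero $\SKh$ by Lemma~\ref{lem:basic}, contradicting primitivity. Proposition~\ref{prop:primitive} applies with
\begin{equation}\label{eq:count}
r=(c_a+m_a)+(c_a+t_a-1)\geq c_a+m_a.
\end{equation}
\end{itemize}

In every case $\spn\SKh(T_a)\geq c_a+m_a$ and $\rank\SKh(T_a)\geq\max\{1,2(c_a+m_a)\}$. A product of integers which are all at least two is at least their sum, so both inequalities of the theorem follow from Corollary~\ref{cor:split}.

Suppose now that $\spn\SKh(T)=c+m$. Then $\spn\SKh(T_a)=c_a+m_a$ for every $a$, so the second case does not occur. In the third case Equation~\ref{eq:count} forces $c_a=1$ and $t_a=0$. There are therefore exactly $c$ parts of this kind. The closure of each meets a meridional disk twice and has non-zero homology in annular grading two, so it has wrapping number two. This proves (2). Every through strand is a part by itself and has span zero, so (1) follows from Lemma~\ref{lem:basic}(2). Finally, each part of the third kind has span equal to $r=c_a+m_a$. Claim (3) follows from Proposition~\ref{prop:primitive} and Corollary~\ref{cor:split}.
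\end{proof}

\begin{corollary}\label{cor:clasps}
In the setting of Theorem~\ref{thm:main}, suppose that $m=0$ and that $\AKh(L,w;\C)$ has span $c$ and rank $2^c$. Then the cups and caps of $T$ can be paired so that each pair closes up to a clasp-braid closure of wrapping number two.
\end{corollary}

\begin{proof}
Consider the $c$ parts of the third kind in the proof above. Each has $\SKh$ of rank at least two, and the product of these ranks is at most $2^c$. So each has rank exactly two. Their closures are knots, and Proposition~\ref{prop:BD} applies.
\end{proof}

\begin{example}\label{ex:sharp}
The clasp has a two crossing diagram. One resolution has a cup and a cap, two consist of a pair of through strands, and the last has in addition a circle. Up to mirroring, the sutured complex is the map $\F^2\to V$ sending both basis vectors to $\pm x$. By Equation~\ref{eq:ell} its homology has rank two and span one.

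Given $c\geq1$ and $m\geq0$, stack $m+1$ clasps. Place the result beside $c-1$ further clasps and any number of vertical strands. This tangle has $c$ cups and $m$ closed components. By Lemma~\ref{lem:basic}(1) its sutured Khovanov homology has span $c+m$ and rank $2^{c+m}$. In particular the evident meridional disk realizes the wrapping number of its closure.
\end{example}

\section{Lifts of Annular Links}\label{sec:lift}

In this section we prove Theorem~\ref{thm:lift} and deduce Corollary~\ref{cor:braid}. The idea is to let the weight of a strand increase by one each time it travels around the annulus. A different deformation of annular Khovanov homology with monodromy was introduced by Beliakova--Putyra--Wehrli~\cite{BPW}. Throughout, $\F$ has characteristic zero.

\subsection{The spectral sequence}

Let $D$ be an annular diagram of a link $L$ whose components have winding number zero, and fix a lift $\widetilde L$. View the solid torus as $(\R/\Z)\times D^2$. The $\R$ coordinate of the lift defines a function $\theta\colon L\to\R$. For a crossing $p$, let $\nu(p)\in\Z$ be the value of $\theta$ on the overstrand minus its value on the understrand. On the annular Khovanov complex of $D$, set
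\[
d_\nu=d+\sum_p\nu(p)\,\xi_p.
\]

A \emph{seam} is an arc joining the two boundary components of the annulus which is transverse to $D$ and misses the crossings. Its lifts cut the universal cover into fundamental domains, which we number consecutively. Cut $D$ along a seam, and weight each component of the resulting tangle by the number of the domain containing its lift in $\widetilde L$. Then $y_p=\nu(p)$ at every crossing. Thus $d_\nu=d_y$, whichever seam we use.

\begin{lemma}\label{lem:flat}
On the annular Khovanov complex, $d_\nu^2=0$.
\end{lemma}

\begin{proof}
Let $z$ run over the points where $D$ meets the seam. Let $\eta(z)=\pm1$ be the change in weight at $z$, which is the direction in which $D$ crosses the seam. By Lemma~\ref{lem:curvature},
\[
d_\nu^2=-\sum_z\eta(z)\epsilon(z)\,x_z.
\]
Fix a resolution. It inherits the checkerboard coloring, and we orient its circles so that the black regions lie to their left. Then $\eta(z)\epsilon(z)$ is the direction in which the circle through $z$ crosses the seam. So the sum is a combination of dots, in which the dot on each circle has the winding number of that circle as its coefficient. Inessential circles have winding number zero, and dots on essential circles act by zero.
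\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Filtering by $j$ gives a spectral sequence from $\AKh(L)$ to $H(d_\nu)$ which preserves $k$, and Inequality~\ref{eq:ss} holds. It remains to compute $H(d_\nu)$.

Let $\lambda$ be the sum of the signs of the crossings with $\nu\neq0$. It is unchanged by Reidemeister moves: the crossing of a first move has $\nu=0$, the crossings of a second move have equal $\nu$ and opposite signs, and a third move preserves both data. Choosing the seam away from the move, Lemma~\ref{lem:reid} shows that $H(d_\nu)$, graded by $\ell+\lambda$ and $k$, is invariant under Reidemeister moves.

It is also invariant under changing a crossing with $\nu\neq0$. Indeed, Lemma~\ref{lem:change} applies because $\F$ has characteristic zero. The isomorphism preserves $\ell+\lambda$ by Equation~\ref{eq:ell}, as $\lambda$ and the writhe change by the same amount.

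Now shrink $\widetilde L$ in the $\R$ direction until it lies inside one fundamental domain. This isotopy of $\widetilde L$ projects to a homotopy of $L$. After a small perturbation, the homotopy is a finite sequence of Reidemeister moves and crossing changes. The lift stays embedded throughout, so the two points that collide at a crossing change have different values of $\theta$. That is, $\nu\neq0$ at every crossing we change.

At the end we have a diagram of $\widetilde L$ contained in a disk in the annulus. All of its crossings have $\nu=0$, so $\lambda=0$ and $d_\nu=d$. Its resolutions have no essential circles. Hence $H(d_\nu)$ is $\Kh(\widetilde L)$, supported in annular grading zero.
\end{proof}

\begin{example}\label{ex:lift}
Let $J$ be any knot, drawn in a disk in the annulus. Choose crossing changes which unknot $J$, and realize each by pushing out a short finger from one strand and clasping it around the other. Now drag the middle of each finger over the rest of the diagram and across the axis, so that the finger runs once around the annulus. The resulting annular knot $K$ has winding number zero and is unknotted in $S^3$. In a lift of $K$, the tip of each finger lies in a different sheet from the strand it clasped. The fingers therefore retract, and $\widetilde K=J$. Theorem~\ref{thm:lift} gives $\rank\AKh(K,0)\geq\rank\Kh(J)$.
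\end{example}

\subsection{Braid detection}

We use the following result of Xie--Zhang~\cite{XZ}; compare~\cite{GN}. If $\AKh(L;\C)$ has rank one in its maximal non-trivial annular grading, then $L$ is a braid closure.

\begin{proof}[Proof of Corollary~\ref{cor:braid}]
For a braid closure the top summand has rank one, so one direction is immediate.

For the other, let $a_1,\dots,a_n$ be the winding numbers of the components of $L$. We first recall that
\begin{equation}\label{eq:euler}
\sum_{i,j,k}(-1)^i\,t^k\rank\AKh^{i,j}(L,k)=\pm\prod_{s=1}^n\left(t^{a_s}+t^{-a_s}\right).
\end{equation}
Indeed, a crossing change exchanges two resolutions, so it alters the left hand side by at most a sign. We may thus replace $L$ by a concentric union of inessential circles and closures of the braids $\sigma_1\cdots\sigma_{a-1}$. An inessential circle contributes $2$. The closure of $\sigma_1\cdots\sigma_{a-1}$ contributes, up to sign, the graded trace of the cyclic permutation of $(\C^2)^{\otimes a}$, which is $t^a+t^{-a}$.

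Let $k_0$ be the maximal non-trivial annular grading, and suppose $\AKh(L,k_0)$ has span zero. The parity of $j$ is constant, so the parity of $i$ is constant on this summand. Its rank is therefore the absolute value of the coefficient of $t^{k_0}$ in Equation~\ref{eq:euler}. It follows that $k_0=\sum_s|a_s|$ and that the rank is $2^b$, where $b$ is the number of components of winding number zero.

Suppose $K$ is such a component. Give $K$ weight one and $L-K$ weight zero. By Lemma~\ref{lem:curvature} the deformed differential squares to zero. Changing crossings between $K$ and $L-K$ and isotoping makes them concentric, so by Lemmas~\ref{lem:change} and~\ref{lem:reid} the deformed homology is $\AKh(K)\otimes\AKh(L-K)$, up to a shift in $\ell$. In annular grading $k_0$ it contains
\[
\AKh(K,0)\otimes\AKh(L-K,k_0).
\]
The second factor is non-zero by Equation~\ref{eq:euler} for $L-K$. The first has span at least two by Theorem~\ref{thm:lift} and Lemma~\ref{lem:basic}(3). By Inequality~\ref{eq:ss}, $\AKh(L,k_0)$ has span at least two, a contradiction. Hence $b=0$, the top summand has rank one, and $L$ is a braid closure.
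\end{proof}

\end{document}
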